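\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title{On weak solutions to Navier--Stokes inclusions with rough nonstandard growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

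\begin{document}

\begin{abstract}
We consider unsteady flows of an incompressible fluid governed by
\begin{align*}
&\partial_t u+\dv(u\otimes u)-\dv S+\nabla\pi=f,\qquad \dv u=0,\\
&(Du,S)\in A(t,x),
\end{align*}
with the no-slip condition in a bounded open subset of $\R^d$. The graph $A$ is maximal monotone, and its growth is described by an $N$-function $M(t,x,|\xi|)$. We prove that a global weak solution exists for all data of finite energy whenever $M$ grows faster than $|\xi|^{2d/(d+2)}$. We need no continuity in $(t,x)$, no doubling condition, and no relation between the upper and the lower growth. This settles the existence problem for electrorheological fluids in the whole range known for constant exponents, and for exponents which are only measurable. The growth may also depend on a concentration carried by the flow. The main obstacle is that neither the solution nor a Lipschitz truncation of it can be used as a test function in the usual way. We remove it by applying the Minty transform twice: to the graph $A$, and to the linear part of the equation, which it turns into a unitary singular integral.
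\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

Fix a bounded open set $\Omega\subset\R^d$, $d\ge2$, and a time $T>0$, and put $Q=(0,T)\times\Omega$. The subject of this article is the system
\begin{align}
&\partial_t u+\dv(u\otimes u)-\dv S+\nabla\pi=f,\qquad \dv u=0\quad\text{in }Q,\label{p1}\\
&(Du,S)\in A(t,x)\quad\text{in }Q,\label{p2}\\
&u=0\quad\text{on }(0,T)\times\partial\Omega,\qquad u(0)=u_0.\label{p3}
\end{align}
Here $u$ is the velocity, $Du$ its symmetric gradient, $\pi$ the pressure and $S$ the viscous stress. The material is described by the maximal monotone graph $A(t,x)$.

For the power law $S=|Du|^{p-2}Du$ with constant $p$, the existence of weak solutions goes back to Ladyzhenskaya and Lions for $p\ge\frac{3d+2}{d+2}$, see \cite{Lions}. Wolf \cite{Wolf} reached $p>\frac{2d+2}{d+2}$. Diening, R\r{u}\v{z}i\v{c}ka and Wolf \cite{DRW} reached
\[
p>\frac{2d}{d+2},
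\]
which is the range where $W^{1,p}_0(\Omega)$ embeds compactly in $L^2(\Omega)$. Their tool, the parabolic Lipschitz truncation, was simplified in \cite{BDS}. In \cite{BGMS} it was extended to multivalued graphs whose growth is given by a fixed $N$-function, doubling together with its conjugate.

Much less is known when the growth changes from point to point. The basic example is the electrorheological fluid \cite{Ruzicka}, for which $p=p(t,x)$ varies between two values $p^-$ and $p^+$. Steady flows exist if $p$ is log-H\"older continuous and $p^->\frac{2d}{d+2}$, see \cite{DMS}. For unsteady flows, the results of \cite{Kaltenbach,BGSW} require $p^-\ge\frac{3d+2}{d+2}$ and log-H\"older continuity at least in $x$. The compensated compactness method of Zhikov and Pastukhova \cite{Zhikov,Pastukhova} does without this continuity, but it needs a larger lower bound than $\frac{2d}{d+2}$ and it restricts the gap between $p^-$ and $p^+$. Growth faster than any power was treated in \cite{GS,GSW}, see also \cite{book}, again above the exponent $\frac{3d+2}{d+2}$. At the other end of the scale, steady planar flows of the Prandtl--Eyring fluid, whose growth is $s\ln s$, were constructed in \cite{BDF}. To our knowledge it has remained open whether the theorem of \cite{DRW} holds for a variable exponent, even a log-H\"older continuous one.

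We answer this question, and we show that regularity of the exponent plays no role in it. We assume that
\[
\eta:\xi\ge M(t,x,\kappa|\xi|)+\widetilde M(t,x,\kappa|\eta|)-m(t,x)\quad\text{for }(\xi,\eta)\in A(t,x),
\]
where $M(t,x,\cdot)$ is an $N$-function and $\widetilde M$ is its conjugate. Our first result, Theorem \ref{thm:ex}, gives a weak solution provided that $M(\cdot,\cdot,s)$ is integrable for each $s$ and $M$ grows faster than $s^{2d/(d+2)}$. It applies to
\[
M(t,x,s)=\frac{s^{p(t,x)}}{p(t,x)},\qquad \frac{2d}{d+2}<p^-\le p(t,x)\le p^+<\infty,
\]
with any measurable $p$. It applies to the double phase functions
\[
M(t,x,s)=s^p+a(t,x)s^q,\qquad M(t,x,s)=s^p+a(t,x)(e^s-1-s),
\]
with $p>\frac{2d}{d+2}$, any $q>p$ and any integrable $a\ge0$. For $d=2$ the lower bound is just uniform superlinearity, so that
\[
M(s)=s\ln(1+s)
\]
is allowed, and we obtain unsteady Prandtl--Eyring flows with the no-slip condition. A yield stress can be added in each of these cases. The graph $A$ need not be isotropic, strictly monotone or a subdifferential. The function $M$, however, must depend on $\xi$ only through $|\xi|$. The fully anisotropic growth admitted in \cite{GS,GSW} is not covered.

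Our starting point is the article of Denkowska, Gwiazda and Kalita \cite{DGK} on elliptic inclusions with integrable data. Following \cite{FMT,GZ}, they use the Minty transform to encode a multivalued graph by a Carath\'eodory function, which makes Young measures available. Monotonicity then gives, at almost every point, an inequality between the mean of $\eta:\xi$ and the product of the means of $\eta$ and $\xi$. In \cite{DGK} the opposite inequality comes from testing the equation with truncations of the solution. This needs a scalar unknown, and either a doubling condition or the density of smooth functions. None of these is at hand for \eqref{p1}--\eqref{p3}.

We obtain the opposite inequality from a second Minty transform. The equation $\partial_tv+\nabla\pi=\dv H$, $\dv v=0$, is itself a monotone relation between $2Dv$ and $-H$. Its Minty transform is a linear operator which is both unitary in $L^2$ and of Calder\'on--Zygmund type. These two properties give an inequality for the Young measure which holds at almost every point and does not involve $M$. The function $M$ enters only afterwards, at one point $(t,x)$ at a time, and this is why its dependence on $(t,x)$ is irrelevant. Our use of the Calder\'on--Zygmund decomposition adapts an argument of Bourgain \cite{Bourgain} from interpolation theory. Correcting a nonlinear truncation by a singular integral is an idea of Iwaniec and Sbordone \cite{IS}. Tying the time scale to the truncation levels is familiar from \cite{KL,DRW}.

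In our second result, Theorem \ref{thm:coupled}, the graph and its growth depend on a concentration $c$ carried by the flow. Models with $p=p(c)$ describe the synovial fluid. Earlier existence proofs rely on the H\"older continuity of $c$, and they need $p^->\frac d2$ in the steady case \cite{BP} and $p^->\frac{d+2}2$ in the unsteady one \cite{Ko}. We need only $p^->\frac{2d}{d+2}$. We can also let the diffusion vanish. This gives weak solutions for two immiscible fluids of equal density with different power-law exponents, in the absence of surface tension. Compare \cite{Abels}, where measure-valued solutions are constructed for two-phase flows of non-Newtonian fluids.

The third result, Theorem \ref{thm:cc}, is the compensated compactness statement behind the other two. It assumes only weak convergence in $L^1$, and it can be viewed as a parabolic and pointwise relative of the div--curl lemma of Conti, Dolzmann and M\"uller \cite{CDM}.

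\section{Main results.}

This section contains the assumptions and the three theorems. Facts on $N$-functions are collected in Appendix \ref{appA}, and the standard tools that we quote are stated in Appendix \ref{appB}.

We write $z=(t,x)$, we denote by $\Sy$ the space of symmetric $d\times d$ matrices, and we set
\[
r=\frac{2d}{d+2}\in[1,2).
\]
Let $\mathcal V$ be the space of divergence-free fields in $C_c^\infty(\Omega)^d$. Its closure in $L^2$ is denoted by $\bH$, and its closure in the norm $\|Dw\|_{L^q}$ by $\bV_q$. By Proposition \ref{korn} we have $\bV_2\subset\bV_r\subset\bH$. All these fields are extended by zero to $\R^d$.

\medskip
\noindent\textbf{Assumptions.} We let the graph depend on a parameter $c$ from a compact set $I\subset\R$. The parameter is needed only in Theorem \ref{thm:coupled}. When $I$ is a single point we omit it.
\begin{itemize}
\item[(A1)] For a.e. $z\in Q$ and all $c\in I$ the set $A(z,c)\subset\Sy\times\Sy$ is a maximal monotone graph.
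\item[(A2)] Its Minty transform $\varphi(z,c,X)$, defined in \eqref{minty}, is measurable in $z$ and continuous in $c$.
\item[(A3)] There are $\kappa\in(0,1]$, a nonnegative $m\in L^1(Q)$ and $N$-functions $M(z,c,\cdot)$ such that for a.e. $z$ and all $c\in I$
\[
\eta:\xi\ge M(z,c,\kappa|\xi|)+\widetilde M(z,c,\kappa|\eta|)-m(z)\quad\text{for all }(\xi,\eta)\in A(z,c).
\]
\end{itemize}
On the $N$-functions we impose one bound from below and one from above.
\begin{itemize}
\item[(M1)] $\displaystyle\lim_{s\to\infty}\ \essinf_{z\in Q}\ \inf_{c\in I}\ s^{-r}M(z,c,s)=\infty$.
\item[(M2)] For every $s>0$ there is $m_s\in L^1(Q)$ such that $M(z,c,s)\le m_s(z)$ for a.e. $z$ and all $c\in I$.
\end{itemize}

\medskip
\noindent\textbf{Weak solution and its existence.}

\begin{definition}\label{def:weak}
A pair $(u,S)$ is a \emph{weak solution} of \eqref{p1}--\eqref{p3} if the following hold.
\begin{itemize}
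\item[1.] $u\in C_{\rm weak}([0,T];\bH)\cap L^r(0,T;\bV_r)$, $S\in L^1(Q;\Sy)$ and $S:Du\in L^1(Q)$.
\item[2.] $(Du(z),S(z))\in A(z)$ for a.e. $z\in Q$.
\item[3.] For every divergence-free $w\in C_c^\infty([0,T)\times\Omega)^d$,
\begin{equation}\label{weak}
\int_Q -u\cdot\partial_tw+(S-u\otimes u):Dw\,dz=\int_Qf\cdot w\,dz+\int_\Omega u_0\cdot w(0)\,dx.
\end{equation}
\item[4.] For every $t\in[0,T]$,
\begin{equation}\label{energy}
\frac12\|u(t)\|_{L^2}^2+\int_0^t\!\!\int_\Omega S:Du\le\frac12\|u_0\|_{L^2}^2+\int_0^t\!\!\int_\Omega f\cdot u.
\end{equation}
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:ex}
Let $A=A(z)$ satisfy (A1)--(A3) and (M1)--(M2). Then for all $u_0\in\bH$ and $f\in L^2(Q)^d$ the problem \eqref{p1}--\eqref{p3} has a weak solution.
\end{theorem}

The proof is given in Section \ref{sec:ex}.

\begin{remark}
If $M$ is measurable in $z$, then (A3) and items 1 and 2 show that $M(z,\kappa|Du|)$ and $\widetilde M(z,\kappa|S|)$ are integrable. So $Du$ and $S$ belong to the natural Musielak--Orlicz spaces. Smooth fields need not be dense in these spaces. We claim neither uniqueness nor equality in \eqref{energy}.
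\end{remark}

\medskip
\noindent\textbf{Growth depending on the solution.} We now replace \eqref{p2} by $(Du,S)\in A(z,c(z))$, where $c$ is a new unknown satisfying
\begin{equation}\label{conc}
\partial_tc+\dv(cu)=\dv\big(B(z,c,Du)\nabla c\big),\qquad c(0)=c_0,
\end{equation}
with no flux through $\partial\Omega$. We need one of the following two conditions.
\begin{itemize}
\item[(D1)] $\Omega$ is Lipschitz, $I$ is an interval, and $B:Q\times I\times\Sy\to\R^{d\times d}$ is a bounded and uniformly positive definite Carath\'eodory function. If $B$ depends on its last argument, then the graphs $A(z,c)$ are strictly monotone, that is, $(\eta-\eta'):(\xi-\xi')>0$ for any two of their points with $\xi\ne\xi'$.
\item[(D2)] $B=0$.
\end{itemize}
A weak solution of \eqref{conc} is a measurable $c:Q\to I$, belonging to $L^2(0,T;H^1(\Omega))$ in case (D1), such that
\begin{equation}\label{concweak}
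\int_Qc\,\partial_t\psi+cu\cdot\nabla\psi-B(z,c,Du)\nabla c\cdot\nabla\psi\,dz+\int_\Omega c_0\psi(0)\,dx=0
\end{equation}
for all $\psi\in C_c^\infty([0,T)\times\R^d)$. In case (D2) the term with $B$ is absent.

\begin{theorem}\label{thm:coupled}
Assume (A1)--(A3), (M1)--(M2), and either (D1) or (D2). Let $u_0\in\bH$, $f\in L^2(Q)^d$, and let $c_0:\Omega\to I$ be measurable. Then there is a triple $(u,S,c)$ such that $c$ is a weak solution of \eqref{conc} and $(u,S)$ is a weak solution of \eqref{p1}--\eqref{p3} for the graph $A(z,c(z))$.
\end{theorem}

This is proved in Section \ref{sec:coupled}.

\begin{remark}
Two immiscible fluids correspond to (D2) with $I=\{0,1\}$. Continuity in $c$ is then automatic, and the laws of the two fluids may be unrelated.
\end{remark}

\medskip
\noindent\textbf{Pointwise compensated compactness.} Both existence theorems rest on the next result. Its proof, in Section \ref{sec:cc}, is independent of Sections \ref{sec:ex} and \ref{sec:coupled}.

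\begin{theorem}\label{thm:cc}
Let $v_n\in L^1(Q)^d$ and $H_n\in L^1(Q;\Sy)$ satisfy $Dv_n\in L^1(Q;\Sy)$, $\dv v_n=0$ and
\begin{equation}\label{stokes}
\int_Qv_n\cdot\partial_tw-H_n:Dw\,dz=0\quad\text{for all divergence-free }w\in C_c^\infty(Q)^d.
\end{equation}
Suppose that $v_n\to0$ strongly in $L^1$, that $(Dv_n,H_n)\to0$ weakly in $L^1$, and that $(Dv_n,H_n)$ generates the Young measure $(\nu_z)$. Then the following holds for every $z$ outside a null set. If
\begin{equation}\label{moment}
\int M(a|\xi|)+\widetilde M(a|\eta|)\,d\nu_z(\xi,\eta)<\infty
\end{equation}
for some $N$-function $M$ and some $a>0$, then
\[
\int\xi:\eta\,d\nu_z(\xi,\eta)=0.
\]
\end{theorem}

\begin{remark}
The null set does not depend on $M$ or $a$, so both may be chosen separately at each $z$. Nothing is assumed about the integrability of $Dv_n:H_n$.
\end{remark}

\section{The two Minty transforms.}\label{sec:minty}

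\noindent\textbf{The Minty transform of $A$.} By Minty's theorem, see \cite[Lemma 2.1]{FMT}, for every maximal monotone graph $A(z,c)$ there is a unique $1$-Lipschitz map $\varphi(z,c,\cdot):\Sy\to\Sy$ such that
\begin{equation}\label{minty}
(\xi,\eta)\in A(z,c)\iff \eta-\xi=\varphi(z,c,\eta+\xi).
\end{equation}
Thus (A2) says that $\varphi$ is measurable in $z$ and jointly continuous in $(c,X)$. The graph contains a point of the form $(\xi,-\xi)$, and (A3) gives $|\xi|^2\le m(z)$ for this point. Hence
\begin{equation}\label{phi0}
|\varphi(z,c,0)|\le2\sqrt{m(z)}.
\end{equation}

\medskip
\noindent\textbf{Discussion of the assumptions.} Measurability of $\varphi$ in $z$ follows from measurability of the graph, see \cite[Section 3]{DGK}. Continuity in $c$ holds whenever the set $\{(c,\xi,\eta):(\xi,\eta)\in A(z,c)\}$ is closed, because $\varphi$ is locally bounded by \eqref{phi0}. This covers monotone maps that are jointly continuous in $(c,\xi)$, and subdifferentials of jointly continuous functions that are convex in $\xi$.

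The subdifferential of $\xi\mapsto M(z,c,|\xi|)$ satisfies (A3) with $\kappa=1$ and $m=0$. If we add $\tau(z)|\xi|$ to this potential, with a bounded yield stress $\tau\ge0$, then (A3) holds with $\kappa=\frac12$ and a constant $m$. Indeed, $\widetilde M((s+\tau)/2)\le\widetilde M(s)+\widetilde M(\tau)$, and $\widetilde M(z,c,\tau)$ is uniformly bounded by (M1). For a bounded exponent $p=p(z,c)\ge p^->r$, condition (A3) also follows from the usual bounds $|\xi|^p\le C\eta:\xi+m$ and $|\eta|^{p'}\le C|\xi|^p+m$.

Let $k\ge1$. By (M1) we have $k|\xi|^r\le M(z,c,\kappa|\xi|)+C_k$. By Young's inequality and (M2) we have $k|\eta|\le m_{k/\kappa}(z)+\widetilde M(z,c,\kappa|\eta|)$. Together with (A3), this gives $\mu_k\in L^1(Q)$ such that
\begin{equation}\label{ui}
\eta:\xi\ge-m(z)\quad\text{and}\quad k(|\xi|^r+|\eta|)\le\eta:\xi+\mu_k(z)\quad\text{for }(\xi,\eta)\in A(z,c).
\end{equation}

\medskip
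\noindent\textbf{Regularization of $A$.} We regularize the graph by shrinking its Minty transform. Related approximations appear in \cite{FMT,BMM}. For $\epsilon\in(0,1]$ let $A_\epsilon(z,c,\xi)$ be the solution $\eta$ of
\begin{equation}\label{Aeps}
\eta=\xi+(1-\epsilon)\varphi(z,c,\eta+\xi).
\end{equation}
It exists and is unique by the contraction principle.

\begin{lemma}\label{lem:reg}
The function $A_\epsilon$ has the following properties.
\begin{itemize}
\item[1.] It is measurable in $z$ and continuous in $(c,\xi)$, and $|A_\epsilon(z,c,0)|\le2\epsilon^{-1}\sqrt{m(z)}$.
\item[2.] If $\eta=A_\epsilon(z,c,\xi)$ and $\eta'=A_\epsilon(z,c,\xi')$, then
\[
(\eta-\eta'):(\xi-\xi')\ge\frac\epsilon4\big(|\eta-\eta'|^2+|\xi-\xi'|^2\big).
\]
In particular $A_\epsilon(z,c,\cdot)$ is strongly monotone and $4/\epsilon$-Lipschitz.
\item[3.] If $\eta=A_\epsilon(z,c,\xi)$ and $e=\frac\epsilon2\varphi(z,c,\eta+\xi)$, then
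\[
(\xi-e,\eta+e)\in A(z,c)\quad\text{and}\quad\eta:\xi\ge(\eta+e):(\xi-e)+\epsilon^{-1}|e|^2.
\]
\end{itemize}
\end{lemma}

\begin{proof}
The Picard iterates for \eqref{Aeps} are Carath\'eodory functions, and for fixed $z$ they converge locally uniformly in $(c,\xi)$. At $\xi=0$ we have $\epsilon|\eta|\le|\varphi(z,c,0)|$, so item 1 follows from \eqref{phi0}. For item 2 we square the inequality
\[
|(\eta-\eta')-(\xi-\xi')|\le(1-\epsilon)|(\eta-\eta')+(\xi-\xi')|
\]
and use $1-(1-\epsilon)^2\ge\epsilon$. For item 3 write $X=\eta+\xi$ and $Y=\varphi(z,c,X)$. The matrices $\eta+e$ and $\xi-e$ have sum $X$ and difference $Y$, so they form a point of the graph by \eqref{minty}. Moreover,
\[
4\eta:\xi=|X|^2-(1-\epsilon)^2|Y|^2\ge|X|^2-|Y|^2+\epsilon|Y|^2=4(\eta+e):(\xi-e)+4\epsilon^{-1}|e|^2.\qedhere
\]
\end{proof}

\medskip
\noindent\textbf{The Minty transform of the Stokes relation.} Let $\mathbb P$ be the Leray projection in $\R^d$. For $G\in C_c^\infty(\R^{1+d};\Sy)$ define
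\begin{equation}\label{K}
w(t)=\int_{-\infty}^t\mathbb Pe^{(t-s)\Delta}\dv G(s)\,ds,\qquad\cK G=2Dw,\qquad\cU G=G+2\cK G.
\end{equation}
To explain this definition, suppose that $\partial_tv=\mathbb P\dv H$ and $\dv v=0$ in the whole space. Since $\dv(2Dv)=\Delta v$, the field $v$ coincides with $w$ for $G=H-2Dv$, and so
\[
H+2Dv=\cU(H-2Dv).
\]
This is \eqref{minty} for the pair $(\xi,\eta)=(2Dv,-H)$, with $\cU$ in place of $\varphi$.

\begin{lemma}\label{lem:U}
The operator $\cU$ extends to an isometry of $L^2(\R^{1+d};\Sy)$. Moreover, every bounded and compactly supported $F:\R^{1+d}\to\Sy$ can be written as $F=g+b$, where $g,b\in L^2$ and
\begin{equation}\label{split}
\|g\|_{L^\infty}\le C,\qquad\|g\|_{L^1}\le\|F\|_{L^1},\qquad\int_{\R^{1+d}}\min\{1,|\cU b|\}\,dz\le C\|F\|_{L^1}.
\end{equation}
The constant $C$ depends only on $d$.
\end{lemma}

\begin{proof}
Let $(\omega,\zeta)$ be the Fourier variables dual to $(t,x)$. For $\zeta\ne0$ and a symmetric matrix $G$, let $h$ be the component of $G\zeta$ orthogonal to $\zeta$, and put
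\[
\Pi(\zeta)G=|\zeta|^{-2}(\zeta\otimes h+h\otimes\zeta).
\]
Then $\Pi(\zeta)$ is the orthogonal projection of $\Sy$ onto $\{\zeta\otimes h+h\otimes\zeta:h\perp\zeta\}$. The symbol of $\cK$ is $-|\zeta|^2(i\omega+|\zeta|^2)^{-1}\Pi(\zeta)$. Hence the symbol of $\cU$ is
\[
(\mathrm{Id}-\Pi(\zeta))+\frac{i\omega-|\zeta|^2}{i\omega+|\zeta|^2}\,\Pi(\zeta),
\]
which is unitary. This proves the first claim.

Write $\|z\|=\max\{|x|,|t|^{1/2}\}$. Away from the support of $G$ we have $\cU G=K*G$. The kernel $K$ vanishes for $t\le0$, and for $t>0$ its entries are linear combinations of second spatial derivatives of the Oseen tensor. By Proposition \ref{oseen}, for $t\ne0$,
\[
|K(z)|\le C\|z\|^{-d-2},\qquad|\nabla K(z)|\le C\|z\|^{-d-3},\qquad|\partial_tK(z)|\le C\|z\|^{-d-4}.
\]
The kernel jumps at $t=0$, but it still satisfies H\"ormander's condition
\begin{equation}\label{hormander}
\int_{\{\|z\|>2\ell\}}|K(z-z')-K(z)|\,dz\le C\quad\text{whenever }\|z'\|\le\ell.
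\end{equation}
Indeed, where $|t|>2\ell^2$ the segment from $z$ to $z-z'$ does not meet $\{t=0\}$, and its points have norm at least $\|z\|/2$. There the integrand is at most $C\ell\|z\|^{-d-3}$. In the rest of the domain we have $|t|\le2\ell^2$ and $|x|>2\ell$, and the integrand is at most $C|x|^{-d-2}$. Both bounds have integrals independent of $\ell$.

Now let $F=g+\sum_jb_j$ be the decomposition from Proposition \ref{cz}, and put $b=\sum_jb_j$. The series converges in $L^2$, since its terms are uniformly bounded and have disjoint supports of finite total measure. Let $z_j$ be the centre of the box $Q_j$, and let $Q_j^*=\{\|z-z_j\|\le2\sqrt d\,\ell_j\}$. As $b_j$ has mean zero, \eqref{hormander} gives $\int_{\R^{1+d}\setminus Q_j^*}|\cU b_j|\le C\|b_j\|_{L^1}$. Therefore
\[
\int\min\{1,|\cU b|\}\,dz\le\sum_j|Q_j^*|+C\sum_j\|b_j\|_{L^1}\le C\|F\|_{L^1}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:ex}: existence.}\label{sec:ex}

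The proof has six steps. We keep the parameter $c$ in the notation, so that the argument can be used again in Section \ref{sec:coupled}. Thus $c_n:Q\to I$ are measurable functions, which in Steps 1--3 are arbitrary. From Step 4 on we assume that $c_n\to c$ a.e. In Theorem \ref{thm:ex} the set $I$ is a point and this holds trivially. Subsequences are not relabelled.

\medskip
\noindent\textit{Step 1. The regularized problem.} For $y\in\R^d$ let $T_ny=y/\max\{1,|y|/n\}$. Let $\mathbf W$ be the space of all $u\in L^2(0,T;\bV_2)$ with $\partial_tu\in L^2(0,T;\bV_2^*)$. It embeds continuously in $C([0,T];\bH)$ and, by the Aubin--Lions lemma, compactly in $L^2(0,T;\bH)$. We look for $u_n\in\mathbf W$ with $u_n(0)=u_0$ such that, for a.e. $t$ and all $w\in\bV_2$,
\begin{equation}\label{approx}
\langle\partial_tu_n,w\rangle+\int_\Omega(S_n-T_nu_n\otimes T_nu_n):Dw\,dx=\int_\Omega f\cdot w\,dx,\qquad S_n=A_{1/n}(z,c_n,Du_n).
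\end{equation}

Fix $n$. Given $\bar u\in L^2(0,T;\bH)$ and a measurable $\bar c:Q\to I$, consider \eqref{approx} with $T_n\bar u\otimes T_n\bar u$ in place of $T_nu_n\otimes T_nu_n$ and with $\bar c$ in place of $c_n$. By Lemma \ref{lem:reg} and Korn's inequality this is a parabolic equation with a Lipschitz and strongly monotone operator. It has a unique solution $\Phi(\bar u,\bar c)\in\mathbf W$, see \cite[Proposition III.4.1]{Showalter}. Since $|T_n\bar u|\le n$, the norm of this solution in $\mathbf W$ is bounded independently of $(\bar u,\bar c)$.

Suppose that $(\bar u_k,\bar c_k)\to(\bar u,\bar c)$ in $L^2(Q)$, and let $u=\Phi(\bar u,\bar c)$. By dominated convergence,
\[
T_n\bar u_k\otimes T_n\bar u_k\to T_n\bar u\otimes T_n\bar u,\qquad A_{1/n}(z,\bar c_k,Du)\to A_{1/n}(z,\bar c,Du)\quad\text{in }L^2(Q).
\]
Testing the difference of the equations with the difference of the solutions, we get $\Phi(\bar u_k,\bar c_k)\to u$ in $L^2(0,T;\bV_2)$. So $\Phi$ is continuous, and Schauder's theorem gives a fixed point $u_n$ of $\Phi(\cdot,c_n)$.

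\medskip
\noindent\textit{Step 2. Uniform bounds.} For $w\in\mathcal V$ the expression $(T_nw\otimes T_nw):Dw$ has the form $w\cdot\nabla\Psi(|w|^2)$ with a Lipschitz function $\Psi$, so its integral vanishes. By density the same is true for $w\in\bV_2$. Lemma \ref{lem:reg} provides measurable $e_n$ such that
\[
(\xi_n,\eta_n):=(Du_n-e_n,\,S_n+e_n)\in A(z,c_n)\quad\text{a.e. in }Q.
\]
Testing \eqref{approx} with $u_n$, we obtain for every $t$
\begin{equation}\label{en}
\frac12\|u_n(t)\|_{L^2}^2+\int_0^t\!\!\int_\Omega\big(\eta_n:\xi_n+n|e_n|^2\big)\le\frac12\|u_0\|_{L^2}^2+\int_0^t\!\!\int_\Omega f\cdot u_n.
\end{equation}
As $\eta_n:\xi_n\ge-m$, Gronwall's lemma yields
\begin{equation}\label{bounds}
\sup_t\|u_n(t)\|_{L^2}+\|\eta_n:\xi_n\|_{L^1(Q)}+n\|e_n\|_{L^2(Q)}^2\le C.
\end{equation}
By \eqref{ui}, for every measurable $E\subset Q$ and every $k\ge1$,
\[
\int_E|\xi_n|^r+|\eta_n|\,dz\le\frac1k\Big(C+\int_E|\mu_k|\,dz\Big).
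\]
Since $e_n\to0$ in $L^2(Q)$ and $r<2$, it follows that the sequences $|Du_n|^r$ and $|S_n|$ are uniformly integrable.

\medskip
\noindent\textit{Step 3. Strong convergence of the velocity.} For $w\in\mathcal V$, equation \eqref{approx} and Step 2 show that the functions $t\mapsto\int_\Omega u_n(t)\cdot w\,dx$ are equicontinuous. Hence, for a subsequence,
\begin{align*}
&u_n(t)\to u(t)\quad\text{weakly in }\bH\text{ for every }t\in[0,T],\\
&Du_n\to Du\quad\text{weakly in }L^r(Q),\qquad S_n\to S\quad\text{weakly in }L^1(Q),
\end{align*}
with $u\in C_{\rm weak}([0,T];\bH)$. For $r=1$, and for $S_n$, we have used the Dunford--Pettis theorem. The operator $D$ maps $L^r(0,T;\bV_r)$ isometrically onto a closed, hence weakly closed, subspace of $L^r(Q;\Sy)$. Therefore $u\in L^r(0,T;\bV_r)$.

Denote by $w^\ell$ the convolution of $w$ in $x$ with a radial mollifier supported in the ball of radius $\ell\le1$. We claim that for $w\in\bV_r$ and $k>0$
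\begin{equation}\label{moll}
\|w-w^\ell\|_{L^2(\R^d)}\le C\big(k\ell+\|(|Dw|-k)_+\|_{L^r}\big).
\end{equation}
Cover the $\ell$-neighbourhood of $\Omega$ by at most $C\ell^{-d}$ balls $B_j$ of radius $\ell$, such that the doubled balls have bounded overlap. The mollifier reproduces affine maps. So Proposition \ref{korn} gives
\[
\|w-w^\ell\|_{L^2(B_j)}\le C\|Dw\|_{L^r(2B_j)}\le C\big(k\ell^{d/r}+\|(|Dw|-k)_+\|_{L^r(2B_j)}\big).
\]
We square this and sum over $j$. Since $2d/r=d+2$ and $r\le2$, we arrive at \eqref{moll}.

By \eqref{moll} and the uniform integrability of $|Du_n|^r$, the norms $\|u_n-u_n^\ell\|_{L^r(0,T;L^2)}$ tend to zero as $\ell\to0$, uniformly in $n$. For fixed $\ell$ we have $u_n^\ell(t)\to u^\ell(t)$ in $L^2$ for every $t$, with a uniform bound. Thus $u_n\to u$ in $L^r(0,T;L^2)$, and by \eqref{bounds}
\begin{equation}\label{strong}
u_n\to u\quad\text{in }L^2(Q),\qquad T_nu_n\otimes T_nu_n\to u\otimes u\quad\text{in }L^1(Q).
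\end{equation}
Passing to the limit in \eqref{approx}, we obtain \eqref{weak}.

\medskip
\noindent\textit{Step 4. The Young measure is carried by the graph.} Let $(\sigma_z)$ be the Young measure generated by a subsequence of $(\xi_n,\eta_n)$. By uniform integrability, the barycentre of $\sigma_z$ is $(Du(z),S(z))$. The sequence $(c_n,\xi_n,\eta_n)$ generates $\delta_{c(z)}\otimes\sigma_z$. The function
\[
(z,c,\xi,\eta)\mapsto\min\{1,|\eta-\xi-\varphi(z,c,\eta+\xi)|\}
\]
is bounded and Carath\'eodory, and by \eqref{minty} it vanishes along this sequence. Proposition \ref{young} and \eqref{minty} give
\begin{equation}\label{support}
\supp\sigma_z\subset A(z,c(z))\quad\text{for a.e. }z\in Q.
\end{equation}
We apply the same proposition to the integrand $(\eta:\xi+m(z))_+$, which equals $\eta:\xi+m(z)$ on the graphs. For every measurable $E\subset Q$ this yields
\begin{equation}\label{lsc}
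\int_E\int\eta:\xi\,d\sigma_z\,dz\le\liminf_{n\to\infty}\int_E\eta_n:\xi_n\,dz\le C.
\end{equation}
In particular the inner integral is finite for a.e. $z$. By \eqref{support} and (A3), for a.e. $z$,
\begin{equation}\label{mom}
\int M(z,c(z),\kappa|\xi|)+\widetilde M(z,c(z),\kappa|\eta|)\,d\sigma_z(\xi,\eta)<\infty.
\end{equation}

\medskip
\noindent\textit{Step 5. The mean of the dissipation.} Put
\[
v_n=u_n-u,\qquad H_n=S_n-S-(T_nu_n\otimes T_nu_n-u\otimes u).
\]
Subtracting \eqref{weak} from \eqref{approx}, we get \eqref{stokes}. The convergences required in Theorem \ref{thm:cc} were proved in Step 3. By \eqref{strong}, and because $e_n\to0$, the Young measure $\nu_z$ of $(Dv_n,H_n)$ is the translate of $\sigma_z$ by $-(Du(z),S(z))$. The functions $M(z,c(z),\cdot)$ and $\widetilde M(z,c(z),\cdot)$ are finite and convex, so \eqref{mom} implies \eqref{moment} with $a=\kappa/2$. Theorem \ref{thm:cc} gives $\int(\xi-Du(z)):(\eta-S(z))\,d\sigma_z=0$, that is,
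\begin{equation}\label{product}
\int\eta:\xi\,d\sigma_z(\xi,\eta)=S(z):Du(z)\quad\text{for a.e. }z\in Q.
\end{equation}

\medskip
\noindent\textit{Step 6. The inclusion and the energy inequality.} Fix $z$ for which \eqref{support} and \eqref{product} hold. For every $(\xi',\eta')\in A(z,c(z))$, monotonicity gives
\begin{equation}\label{mono}
0\le\int(\eta-\eta'):(\xi-\xi')\,d\sigma_z(\xi,\eta)=(S(z)-\eta'):(Du(z)-\xi').
\end{equation}
Since the graph is maximal, $(Du(z),S(z))\in A(z,c(z))$. By \eqref{product}, \eqref{lsc} and the lower bound $-m$, the function $S:Du$ is integrable. Finally, \eqref{energy} follows from \eqref{en}, the weak convergence of $u_n(t)$, and \eqref{lsc} with $E=(0,t)\times\Omega$. This proves Theorem \ref{thm:ex}. \qed

\begin{remark}\label{rem:strict}
Suppose that the graphs are strictly monotone, and take $(\xi',\eta')=(Du(z),S(z))$ in \eqref{mono}. Then $\xi=Du(z)$ for $\sigma_z$-a.e. $(\xi,\eta)$. Hence $Du_n\to Du$ in measure and, by uniform integrability, in $L^1(Q)$.
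\end{remark}

\section{Proof of Theorem \ref{thm:coupled}: growth depending on the solution.}\label{sec:coupled}

Choose an increasing sequence of finite-dimensional subspaces of $\mathcal V$ whose union is dense in $\bH$, and let $P_n$ be the orthogonal projections of $\bH$ onto them. We couple \eqref{approx} with the equation
\begin{equation}\label{capprox}
\partial_tc_n+\dv(c_nP_nu_n)=\dv\big(B(z,c_n,Du_n^{1/n})\nabla c_n\big),\qquad c_n(0)=c_0,
\end{equation}
understood as in \eqref{concweak}. Here $u_n^{1/n}$ is the mollification used in \eqref{moll}.

\medskip
\noindent\textit{Step 1. Solvability for fixed $n$.} Let $\Phi$ be the map from Step 1 of Section \ref{sec:ex}. Its values are bounded in $C([0,T];\bH)$ by some number $R$. Let $\mathcal B$ be the closed convex set of all $\bar u\in L^2(0,T;\bH)$ with $\|\bar u(t)\|_{L^2}\le R$ for a.e. $t$. For $\bar u\in\mathcal B$ the field $P_n\bar u$ is divergence-free and compactly supported in $\Omega$, and it is bounded together with all its spatial derivatives.

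Assume (D1). For $\bar u\in\mathcal B$ and a measurable $\bar c:Q\to I$, let $c$ be the unique solution of the linear Neumann problem with drift $P_n\bar u$, diffusion matrix $B(z,\bar c,D\bar u^{1/n})$ and initial value $c_0$. By the maximum principle, $c$ takes values in $I$. The energy estimate bounds $c$ in $L^2(0,T;H^1(\Omega))$ and $\partial_tc$ in $L^2(0,T;H^1(\Omega)^*)$. So these solutions form a relatively compact subset of $L^2(Q)$. If $(\bar u,\bar c)$ converges in $L^2(Q)$, then the coefficients converge in measure and stay bounded. By compactness and uniqueness, $c$ then converges as well. Schauder's theorem, applied to the map $(\bar u,\bar c)\mapsto(\Phi(\bar u,c),c)$, gives a solution $(u_n,c_n)$ of \eqref{approx} and \eqref{capprox}.

Assume (D2). Let $c[\bar u]$ be the function $c_0$ transported by the flow of $P_n\bar u$. This flow maps $\Omega$ onto itself and preserves the Lebesgue measure, so $c[\bar u]$ takes values in $I$. If $\bar u$ converges in $L^2(0,T;\bH)$, then the flows and their inverses converge uniformly. Approximating $c_0$ in $L^2$ by continuous functions, we see that $c[\bar u]$ converges in $L^2(Q)$. We now apply Schauder's theorem to $\bar u\mapsto\Phi(\bar u,c[\bar u])$ on $\mathcal B$.

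\medskip
\noindent\textit{Step 2. Strong convergence of the concentration.} Steps 2 and 3 of Section \ref{sec:ex} do not depend on the choice of $c_n$. They give $u_n\to u$ in $L^2(Q)$, and therefore also $P_nu_n\to u$ in $L^2(Q)$.

In case (D1), the energy estimate bounds $c_n$ in $L^2(0,T;H^1(\Omega))$ uniformly in $n$. The flux $c_nP_nu_n$ is bounded in $L^2(Q)$, so $\partial_tc_n$ is bounded in $L^2(0,T;H^1(\Omega)^*)$. By the Aubin--Lions lemma a subsequence converges to some $c$ in $L^2(Q)$ and a.e.

In case (D2), let $c$ be a weak-$*$ limit of $c_n$ in $L^\infty(Q)$. It satisfies \eqref{concweak}. Extended by zero, it is thus a bounded and compactly supported solution of $\partial_tc+\dv(cu)=0$ in $(0,T)\times\R^d$, where $\dv u=0$ and $Du\in L^1$. By Proposition \ref{transport},
\[
\|c\|_{L^2(Q)}^2=T\|c_0\|_{L^2(\Omega)}^2=\|c_n\|_{L^2(Q)}^2.
\]
Hence $c_n\to c$ in $L^2(Q)$, and a.e. along a subsequence. In both cases $c$ takes values in $I$.

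\medskip
\noindent\textit{Step 3. Passage to the limit.} Steps 4--6 of Section \ref{sec:ex} now apply, and they show that $(u,S)$ is a weak solution for the graph $A(z,c(z))$. It remains to check \eqref{concweak} in case (D1). If $B$ depends on its last argument, then $Du_n\to Du$ in $L^1(Q)$ by Remark \ref{rem:strict}, and so $Du_n^{1/n}\to Du$ in $L^1(Q)$. In any case $B(z,c_n,Du_n^{1/n})$ is bounded and converges in measure to $B(z,c,Du)$. As $\nabla c_n\to\nabla c$ weakly in $L^2(Q)$, we can pass to the limit in \eqref{capprox}. \qed

\section{Proof of Theorem \ref{thm:cc}: pointwise compensated compactness.}\label{sec:cc}

For $\lambda,\Lambda>0$ and $\xi,\eta\in\Sy$ put
\[
N_{\lambda,\Lambda}(\xi,\eta)=\max\Big\{1,\frac{|\xi|}\lambda,\frac{|\eta|}\Lambda\Big\}.
\]
We shall prove that, with a constant $C$ depending only on $d$,
\begin{equation}\label{key}
\left|\int\frac{\xi:\eta}{N_{\lambda,\Lambda}^2}\,d\nu_z\right|\le C\lambda\Lambda\int(N_{\lambda,\Lambda}-1)\,d\nu_z\quad\text{for a.e. }z\in Q.
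\end{equation}
The $N$-function will appear only in the last step.

\medskip
\noindent\textit{Step 1. Reductions.} The fields $v_n/\lambda$ and $H_n/\Lambda$ satisfy the assumptions of the theorem with respect to the new time variable $\Lambda t/\lambda$. Our constants will not depend on $T$, so it is enough to prove \eqref{key} for $\lambda=\Lambda=1$. We write $N=N_{1,1}$. The fields $v_n(T-t)$ and $-H_n(T-t)$ also satisfy the assumptions. So it is enough to prove \eqref{key} without the absolute value.

Fix $\phi\in C_c^\infty(Q)$ with $0\le\phi\le1$. We may assume that $v_n$ and $H_n$ are smooth in a fixed neighbourhood of $\supp\phi$. To achieve this, we mollify them in $(t,x)$ at a scale so small that $(v_n,Dv_n,H_n)$ changes by at most $1/n$ in $L^1$ of this neighbourhood. This affects neither the equations nor the Young measure there. Set
\[
G_n=H_n-2Dv_n,\qquad X_n=\phi\,(H_n-2Dv_n),\qquad Y_n=\phi\,(H_n+2Dv_n).
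\]

\medskip
\noindent\textit{Step 2. Localization of the Stokes relation.} We show that
\begin{equation}\label{loc}
Y_n-\cU X_n\to0\quad\text{in measure on }(0,T)\times\R^d.
\end{equation}
Write $(\curl v)_{ij}=\partial_iv_j-\partial_jv_i$. Testing \eqref{stokes} with fields of the form $\partial_i\psi\,\mathbf e_j-\partial_j\psi\,\mathbf e_i$, where $\psi\in C_c^\infty(Q)$, gives $\curl(\partial_tv_n-\dv H_n)=0$. Since $\dv(2Dv_n)=\Delta v_n$, this means that
\[
(\partial_t-\Delta)\curl v_n=\curl\dv G_n.
\]
Let $w_n$ be the field $w$ from \eqref{K} for $G=X_n$. Then $\dv w_n=0$ and $(\partial_t-\Delta)\curl w_n=\curl\dv(\phi G_n)$. The difference $q_n=\phi\curl v_n-\curl w_n$ vanishes for $t\le0$ and solves
\[
(\partial_t-\Delta)q_n=(\partial_t\phi-\Delta\phi)\curl v_n-2\sum_k\partial_k\phi\,\partial_k\curl v_n+\big(\phi\curl\dv G_n-\curl\dv(\phi G_n)\big).
\]
The last bracket contains only first derivatives of $G_n$. For the middle term we have the identity
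\[
\partial_k(\curl v)_{ij}=2\partial_i(Dv)_{jk}-2\partial_j(Dv)_{ik}.
\]
So the right-hand side has the form $\dv\alpha_n+\beta_n$, where the entries of $\alpha_n$ and $\beta_n$ are linear combinations of the entries of $v_n$, $Dv_n$ and $H_n$ with fixed coefficients in $C_c^\infty(Q)$. In particular $\alpha_n$ and $\beta_n$ are supported in $\supp\phi$ and tend to zero weakly in $L^1$.

For any $k\in L^1(\R^{1+d})$ it follows that $k*\alpha_n\to0$ and $k*\beta_n\to0$ strongly in $L^1$. Indeed, for continuous compactly supported $k$ this is dominated convergence, and the general case follows by density. The heat kernel and its gradient are integrable on $(0,T)\times\R^d$. Hence $q_n\to0$ in $L^1((0,T)\times\R^d)$.

Consider now $y_n=\phi v_n-w_n$. Since $v_n\to0$ strongly in $L^1$, both
\[
(\curl y_n)_{ij}=(q_n)_{ij}+\partial_i\phi\,(v_n)_j-\partial_j\phi\,(v_n)_i\qquad\text{and}\qquad\dv y_n=\nabla\phi\cdot v_n
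\]
tend to zero in $L^1((0,T)\times\R^d)$. For each $t$ we have $y_n(t)\in H^1(\R^d)^d$ and $\Delta(y_n)_j=\sum_i\partial_i(\curl y_n)_{ij}+\partial_j\dv y_n$. So $\nabla y_n(t)$ is obtained from $\curl y_n(t)$ and $\dv y_n(t)$ by second-order Riesz transforms. These are of weak type $(1,1)$. Integrating the weak type estimate in $t$, we find that $\nabla y_n\to0$ in measure. Finally,
\[
Y_n-\cU X_n=4\phi Dv_n-4Dw_n=4Dy_n-2(\nabla\phi\otimes v_n+v_n\otimes\nabla\phi),
\]
and \eqref{loc} follows.

\medskip
\noindent\textit{Step 3. Truncation in the Minty variables.} Put $N_n=N(Dv_n,H_n)$ and
\[
X_n^0=X_n/N_n,\qquad Y_n^0=Y_n/N_n,\qquad\delta_n=\int_Q\phi\,(N_n-1)\,dz.
\]
Then $|X_n^0|\le3$, $|Y_n^0|\le3$, and
\begin{equation}\label{trunc}
\|X_n-X_n^0\|_{L^1}+\|Y_n-Y_n^0\|_{L^1}\le6\delta_n,\qquad|Y_n^0|^2-|X_n^0|^2=8\phi^2\,\frac{Dv_n:H_n}{N_n^2}.
\end{equation}
Use Lemma \ref{lem:U} to write $X_n-X_n^0=g_n+b_n$, and define
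\[
Z_n=\cU(X_n^0+g_n)=\cU X_n-\cU b_n.
\]
Since $\cU$ is an isometry, \eqref{split} and \eqref{trunc} give
\begin{equation}\label{upper}
\|Z_n\|_{L^2}^2=\|X_n^0+g_n\|_{L^2}^2\le\|X_n^0\|_{L^2}^2+(6+\|g_n\|_{L^\infty})\|g_n\|_{L^1}\le\|X_n^0\|_{L^2}^2+C\delta_n.
\end{equation}
On the other hand, any two matrices $Y,Z$ with $|Y|\le3$ satisfy
\[
|Y|^2\le|Z|^2+9\min\{1,|Z-Y|\}.
\]
We apply this to $Y_n^0$ and $Z_n$ and integrate over $\supp\phi$. We have
\[
Z_n-Y_n^0=(\cU X_n-Y_n)+(Y_n-Y_n^0)-\cU b_n.
\]
The three terms on the right are controlled by \eqref{loc}, \eqref{trunc} and \eqref{split}, respectively. Therefore
\begin{equation}\label{lower}
\|Y_n^0\|_{L^2}^2\le\|Z_n\|_{L^2}^2+C\delta_n+o(1)\quad\text{as }n\to\infty.
\end{equation}
Combining \eqref{trunc}, \eqref{upper} and \eqref{lower}, we get
\[
\int_Q\phi^2\,\frac{Dv_n:H_n}{N_n^2}\,dz\le C\int_Q\phi\,(N_n-1)\,dz+o(1).
\]

The integrands on the left are uniformly bounded. Those on the right are uniformly integrable, because $(Dv_n,H_n)$ converges weakly in $L^1$. By Proposition \ref{young},
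\[
\int_Q\phi^2\int\frac{\xi:\eta}{N^2}\,d\nu_z\,dz\le C\int_Q\phi\int(N-1)\,d\nu_z\,dz.
\]
The constant does not depend on $\phi$, and both inner integrals are integrable functions of $z$. We let $\phi$ converge a.e. to the characteristic function of an arbitrary measurable subset of $Q$. This gives the inequality between the inner integrals for a.e. $z$. By Step 1, \eqref{key} is proved.

\medskip
\noindent\textit{Step 4. Choice of the levels.} Outside a single null set, \eqref{key} holds for all positive rational $\lambda$ and $\Lambda$. Fix such a point $z$, and let $M$ and $a$ be as in \eqref{moment}. The function
\[
W(\xi,\eta)=M(a|\xi|)+\widetilde M(a|\eta|)
\]
is $\nu_z$-integrable, and $a^2|\xi:\eta|\le W$ by Young's inequality. For $k\in\mathbb N$ choose rational numbers $\lambda_k$ and $\Lambda_k$ with
\[
M^{-1}(k)\le a\lambda_k\le2M^{-1}(k),\qquad\widetilde M^{-1}(k)\le a\Lambda_k\le2\widetilde M^{-1}(k).
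\]
Both sequences tend to infinity, and $\lambda_k\Lambda_k\le8k/a^2$ by \eqref{inverse}. Write $N^{(k)}=N_{\lambda_k,\Lambda_k}$.

At a point where $N^{(k)}>1$, either $|\xi|=N^{(k)}\lambda_k$ or $|\eta|=N^{(k)}\Lambda_k$. In both cases \eqref{convex} gives $W\ge kN^{(k)}$. So \eqref{key} implies
\[
\left|\int\frac{\xi:\eta}{(N^{(k)})^2}\,d\nu_z\right|\le\frac{8C}{a^2}\int_{\{N^{(k)}>1\}}kN^{(k)}\,d\nu_z\le\frac{8C}{a^2}\int_{\{W\ge k\}}W\,d\nu_z.
\]
The right-hand side tends to zero as $k\to\infty$. Since $N^{(k)}\to1$ pointwise, the left-hand side tends to $|\int\xi:\eta\,d\nu_z|$ by dominated convergence. This proves Theorem \ref{thm:cc}. \qed

\appendix

\section{$N$-functions.}\label{appA}

A function $M:[0,\infty)\to[0,\infty)$ is called an \emph{$N$-function} if it is convex, vanishes exactly at zero, and satisfies $M(s)/s\to0$ as $s\to0$ and $M(s)/s\to\infty$ as $s\to\infty$. It is called \emph{doubling} if $M(2s)\le CM(s)$ for large $s$; this property is never used here. The conjugate function
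\[
\widetilde M(s')=\sup_{s\ge0}\{ss'-M(s)\}
\]
is again an $N$-function, and both are increasing bijections of $[0,\infty)$. Young's inequality $ss'\le M(s)+\widetilde M(s')$ gives
\begin{equation}\label{inverse}
M^{-1}(k)\,\widetilde M^{-1}(k)\le2k\quad\text{for }k>0.
\end{equation}
Convexity and $M(0)=0$ give
\begin{equation}\label{convex}
M(\theta s)\ge\theta M(s)\quad\text{for }\theta\ge1,
\end{equation}
and the same holds for $\widetilde M$.

\section{Tools from nonlinear and harmonic analysis.}\label{appB}

\begin{proposition}[Young measures, see \cite{Ball,Pedregal}]\label{young}
Let $U_n$ be bounded in $L^1(Q;\R^N)$, with values in a closed set $\mathcal C$. A subsequence generates a measurable family $(\nu_z)$ of probability measures on $\mathcal C$. For every Carath\'eodory function $F:Q\times\mathcal C\to\R$ the following hold along this subsequence.
\begin{itemize}
\item[1.] If $F(\cdot,U_n)$ is uniformly integrable, then it converges weakly in $L^1(Q)$ to $\int F(z,\cdot)\,d\nu_z$.
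\item[2.] If $F\ge0$, then $\int_Q\int F(z,\cdot)\,d\nu_z\,dz\le\liminf_n\int_QF(z,U_n)\,dz$.
\end{itemize}
If $V_n\to V$ in measure, then $(U_n,V_n)$ generates $\nu_z\otimes\delta_{V(z)}$. If $\nu_z=\delta_{U(z)}$ a.e., then $U_n\to U$ in measure.
\end{proposition}

\begin{proposition}[Korn--Sobolev inequality]\label{korn}
Let $r=2d/(d+2)$. There is $C=C(d)$ with the following property. For every ball $B\subset\R^d$ and every $w\in L^1(B)^d$ with $Dw\in L^r(B)$ there is an affine map $R$ with $DR=0$ such that
\[
\|w-R\|_{L^2(B)}\le C\|Dw\|_{L^r(B)}.
\]
Moreover, $\|w\|_{L^2}\le C\|Dw\|_{L^r}$ for all $w\in C_c^\infty(\R^d)^d$.
\end{proposition}

For $d\ge3$ this combines the inequalities of Korn and Sobolev. For $d=2$, where $r=1$, see \cite[Chapter II]{Temam}.

\begin{proposition}[Oseen tensor, see {\cite[Chapter 11]{LR}}]\label{oseen}
For $t>0$ the operator $\mathbb Pe^{t\Delta}$ is the convolution with a smooth matrix $O(t,\cdot)$. It satisfies $\partial_tO=\Delta O$ and
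\[
|\nabla^jO(t,x)|\le C(d,j)\,(|x|+\sqrt t)^{-d-j}\quad\text{for all }j\ge0.
\]
\end{proposition}

\begin{proposition}[Parabolic Calder\'on--Zygmund decomposition, see {\cite[Chapter I]{Stein}}]\label{cz}
Let $F$ be a bounded and integrable function on $\R^{1+d}$. There are disjoint boxes $Q_j$, each the product of a time interval of length $\ell_j^2$ and a cube of side $\ell_j$, and a decomposition $F=g+\sum_jb_j$, such that
\[
\|g\|_{L^\infty}\le2^{d+2},\qquad\|g\|_{L^1}\le\|F\|_{L^1},\qquad\sum_j|Q_j|\le\|F\|_{L^1},\qquad\sum_j\|b_j\|_{L^1}\le2\|F\|_{L^1}.
\]
Here $b_j$ equals $F$ minus its mean over $Q_j$ on $Q_j$, and it vanishes elsewhere.
\end{proposition}

The next statement is the renormalization theorem of DiPerna and Lions \cite{DL}. That it suffices to control the symmetric gradient was observed in \cite{CDP}.

\begin{proposition}\label{transport}
Let $u\in L^1((0,T)\times\R^d)^d$ satisfy $\dv u=0$ and $Du\in L^1$. Let $c$ be a bounded and compactly supported weak solution of $\partial_tc+\dv(cu)=0$ with initial value $c_0$. Then $\|c(t)\|_{L^2}=\|c_0\|_{L^2}$ for a.e. $t\in(0,T)$.
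\end{proposition}

\begin{thebibliography}{99}

\bibitem{Abels} H. Abels, \emph{On generalized solutions of two-phase flows for viscous incompressible fluids}, Interfaces Free Bound. \textbf{9} (2007), 31--65.

\bibitem{Ball} J.M. Ball, \emph{A version of the fundamental theorem for Young measures}, in: PDEs and Continuum Models of Phase Transitions, Lecture Notes in Physics \textbf{344}, Springer, 1989, 207--215.

\bibitem{Bourgain} J. Bourgain, \emph{Some consequences of Pisier's approach to interpolation}, Israel J. Math. \textbf{77} (1992), 165--185.

\bibitem{BDF} D. Breit, L. Diening, M. Fuchs, \emph{Solenoidal Lipschitz truncation and applications in fluid mechanics}, J. Differential Equations \textbf{253} (2012), 1910--1942.

\bibitem{BDS} D. Breit, L. Diening, S. Schwarzacher, \emph{Solenoidal Lipschitz truncation for parabolic PDEs}, Math. Models Methods Appl. Sci. \textbf{23} (2013), 2671--2700.

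\bibitem{BGMS} M. Bul\'i\v{c}ek, P. Gwiazda, J. M\'alek, A. \'Swierczewska-Gwiazda, \emph{On unsteady flows of implicitly constituted incompressible fluids}, SIAM J. Math. Anal. \textbf{44} (2012), 2756--2801.

\bibitem{BGSW} M. Bul\'i\v{c}ek, P. Gwiazda, J. Skrzeczkowski, J. Wo\'znicki, \emph{Non-Newtonian fluids with discontinuous-in-time stress tensor}, J. Funct. Anal. \textbf{285} (2023), 109943.

\bibitem{BMM} M. Bul\'i\v{c}ek, J. M\'alek, E. Maringov\'a, \emph{On nonlinear problems of parabolic type with implicit constitutive equations involving flux}, Math. Models Methods Appl. Sci. \textbf{31} (2021), 2039--2090.

\bibitem{BP} M. Bul\'i\v{c}ek, P. Pust\v{e}jovsk\'a, \emph{Existence analysis for a model describing flow of an incompressible chemically reacting non-Newtonian fluid}, SIAM J. Math. Anal. \textbf{46} (2014), 3223--3240.

\bibitem{CDP} I. Capuzzo Dolcetta, B. Perthame, \emph{On some analogy between different approaches to first order PDE's with nonsmooth coefficients}, Adv. Math. Sci. Appl. \textbf{6} (1996), 689--703.

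\bibitem{book} I. Chlebicka, P. Gwiazda, A. \'Swierczewska-Gwiazda, A. Wr\'oblewska-Kami\'nska, \emph{Partial Differential Equations in Anisotropic Musielak--Orlicz Spaces}, Springer, 2021.

\bibitem{CDM} S. Conti, G. Dolzmann, S. M\"uller, \emph{The div--curl lemma for sequences whose divergence and curl are compact in $W^{-1,1}$}, C. R. Math. Acad. Sci. Paris \textbf{349} (2011), 175--178.

\bibitem{DGK} A. Denkowska, P. Gwiazda, P. Kalita, \emph{On renormalized solutions to elliptic inclusions with nonstandard growth}, arXiv:1912.12729.

\bibitem{DMS} L. Diening, J. M\'alek, M. Steinhauer, \emph{On Lipschitz truncations of Sobolev functions (with variable exponent) and their selected applications}, ESAIM Control Optim. Calc. Var. \textbf{14} (2008), 211--232.

\bibitem{DRW} L. Diening, M. R\r{u}\v{z}i\v{c}ka, J. Wolf, \emph{Existence of weak solutions for unsteady motions of generalized Newtonian fluids}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{9} (2010), 1--46.

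\bibitem{DL} R.J. DiPerna, P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. \textbf{98} (1989), 511--547.

\bibitem{FMT} G. Francfort, F. Murat, L. Tartar, \emph{Monotone operators in divergence form with $x$-dependent multivalued graphs}, Boll. Unione Mat. Ital. \textbf{7B} (2004), 23--59.

\bibitem{GS} P. Gwiazda, A. \'Swierczewska-Gwiazda, \emph{On non-Newtonian fluids with a property of rapid thickening under different stimulus}, Math. Models Methods Appl. Sci. \textbf{18} (2008), 1073--1092.

\bibitem{GSW} P. Gwiazda, A. \'Swierczewska-Gwiazda, A. Wr\'oblewska, \emph{Monotonicity methods in generalized Orlicz spaces for a class of non-Newtonian fluids}, Math. Methods Appl. Sci. \textbf{33} (2010), 125--137.

\bibitem{GZ} P. Gwiazda, A. Zatorska-Goldstein, \emph{On elliptic and parabolic systems with $x$-dependent multivalued graphs}, Math. Methods Appl. Sci. \textbf{30} (2007), 213--236.

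\bibitem{IS} T. Iwaniec, C. Sbordone, \emph{Weak minima of variational integrals}, J. Reine Angew. Math. \textbf{454} (1994), 143--161.

\bibitem{Kaltenbach} A. Kaltenbach, \emph{Pseudo-Monotone Operator Theory for Unsteady Problems with Variable Exponents}, Lecture Notes in Mathematics \textbf{2329}, Springer, 2023.

\bibitem{KL} J. Kinnunen, J.L. Lewis, \emph{Very weak solutions of parabolic systems of $p$-Laplacian type}, Ark. Mat. \textbf{40} (2002), 105--132.

\bibitem{Ko} S. Ko, \emph{Existence of global weak solutions for unsteady motions of incompressible chemically reacting generalized Newtonian fluids}, J. Math. Anal. Appl. \textbf{513} (2022), 126206.

\bibitem{LR} P.G. Lemari\'e-Rieusset, \emph{Recent Developments in the Navier--Stokes Problem}, Chapman \& Hall/CRC, 2002.

\bibitem{Lions} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, 1969.

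\bibitem{Pastukhova} S.E. Pastukhova, \emph{Compensated compactness principle and solvability of generalized Navier--Stokes equations}, J. Math. Sci. (N.Y.) \textbf{173} (2011), 769--802.

\bibitem{Pedregal} P. Pedregal, \emph{Parametrized Measures and Variational Principles}, Birkh\"auser, 1997.

\bibitem{Ruzicka} M. R\r{u}\v{z}i\v{c}ka, \emph{Electrorheological Fluids: Modeling and Mathematical Theory}, Lecture Notes in Mathematics \textbf{1748}, Springer, 2000.

\bibitem{Showalter} R.E. Showalter, \emph{Monotone Operators in Banach Space and Nonlinear Partial Differential Equations}, American Mathematical Society, 1997.

\bibitem{Stein} E.M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{Temam} R. Temam, \emph{Mathematical Problems in Plasticity}, Gauthier-Villars, 1985.

\bibitem{Wolf} J. Wolf, \emph{Existence of weak solutions to the equations of non-stationary motion of non-Newtonian fluids with shear rate dependent viscosity}, J. Math. Fluid Mech. \textbf{9} (2007), 104--138.

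\bibitem{Zhikov} V.V. Zhikov, \emph{New approach to the solvability of generalized Navier--Stokes equations}, Funct. Anal. Appl. \textbf{43} (2009), 190--207.

\end{thebibliography}

\end{document}
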